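\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Growth Threshold for Gaussian Behavior]{The Growth Threshold for Gaussian Behavior in Generalized Zeckendorf Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The greedy algorithm applied to the Fibonacci numbers produces the Zeckendorf decomposition, and the number of summands it uses for a random integer is asymptotically Gaussian. This has been extended to many other sequences by exploiting a recurrence relation or some other special structure. We show that no structure is needed. Let $1=G_1<G_2<\cdots$ be any sequence of integers with $G_{n+1}/G_n$ bounded. If $G_n\ge\exp(n^{\theta})$ for some $\theta>5/6$ and all large $n$, then the number of greedy summands satisfies both a central and a local limit theorem. The exponent is sharp: for $\theta=5/6$ there can be a subsequential limit supported on two points. The power in our error term is also optimal for every $\theta\in(5/6,1]$. As an application we answer, for greedy decompositions, a question of Miller and Wang on recurrences with arbitrary integer coefficients. Such a sequence has Gaussian behavior if and only if it grows exponentially, and then the mean and the variance are asymptotically linear. We also prove both limit theorems for some natural sequences below the threshold, including the partition numbers and the double-base system $\{2^a3^b\}$.
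\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Take a positive integer, subtract the largest Fibonacci number not exceeding it, and repeat. The result is its Zeckendorf decomposition \cite{Ze}. Lekkerkerker \cite{Le} found the average number of summands, and the fluctuations about this average are Gaussian. The same algorithm can be run with any increasing sequence that begins with $1$, which leads to the question of this paper: \emph{for which sequences is the number of summands Gaussian?}

We fix the notation first. The word ``scale'' is taken from \cite{GLT}, though we include a bound on the ratios in its definition. This bound just says that the digits are bounded.

\begin{definition}\label{def:scale}
Let $B\ge2$. A \textbf{scale} with ratio bound $B$ is a sequence of integers $1=G_1<G_2<\cdots$ with $G_{j+1}\le BG_j$ for all $j$. We call the $G_j$ the \textbf{terms}. The \textbf{number of summands} $s(m)$ is defined by $s(0)=0$ and
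\[
s(m)\ =\ 1+s(m-G_j)\qquad\text{for } G_j\le m<G_{j+1}.
\]
Let $S_N$ be the value of $s$ at a uniformly random integer in $[0,N)$. For $N\ge2$ let $\mu_N$ and $\sigma_N^2>0$ be its mean and variance, and let $n=n(N)$ be the number of terms less than $N$. With $\Phi$ the standard normal distribution function, put
\[
\Err_N\ =\ \sup_{x\in\mathbb R}\left|\pp\Big(\frac{S_N-\mu_N}{\sigma_N}\le x\Big)-\Phi(x)\right|
\ +\ \sup_{k\in\mathbb Z}\left|\sigma_N\,\pp(S_N=k)-\Phi'\Big(\frac{k-\mu_N}{\sigma_N}\Big)\right|.
\]
\end{definition}

Thus $\Err_N\to0$ means that the central and the local limit theorem both hold. Many authors sample from $[G_j,G_{j+1})$ instead of $[0,N)$. There the number of summands is distributed as $1+S_N$ with $N=G_{j+1}-G_j$, so results on $S_N$ cover that setting too.

Drmota and Gajdosik \cite{DG} proved central and local limit theorems for scales given by certain finite and infinite linear recurrences with nonnegative coefficients; see also Dumont and Thomas \cite{DT}. Miller and Wang \cite{MW} gave a combinatorial proof of Gaussian behavior for the legal decompositions attached to positive linear recurrences. The first open problem in their paper asks what happens when negative coefficients are allowed.\footnote{The legal decomposition of \cite{MW} is the greedy one when the coefficients are non-increasing, though not for every positive recurrence. Legality is not defined there for negative coefficients. We read the question as being about the greedy decomposition, which always exists.} Gaussian behavior has since been studied for a number of further families \cite{DDKMMV,CFHMNPX,Sa}, and Ben-Ari and Miller \cite{BM} treated positive recurrences with finite Markov chains. Gueganic et al.\ \cite{Gu} proved it for some bin sequences, which may grow subexponentially, but for which the number of summands is a sum of independent variables. Arbitrary scales have been studied mainly through their odometers and invariant measures \cite{GLT,BG}.

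The closest general results come from dynamics. Greedy digits are generated by a composition of maps $x\mapsto\beta x\bmod1$ with varying $\beta$. Limit theorems for one such map are classical \cite{Is}. For sequences of expanding maps they are due to Conze and Raugi \cite{CR}, and Dolgopyat and Hafouta \cite{DH1,DH2} obtained optimal rates and local versions. These theorems assume uniform expansion and a uniform covering or mixing property, and divergence of the variance must be checked separately. For a general scale the slopes may tend to $1$, and mixing need not be uniform.

Our main result is that growth alone forces Gaussian behavior.

\begin{theorem}[Universal Gaussian Behavior]\label{thm:main}
Consider any scale with ratio bound $B$. If $n=n(N)\ge2$ and $\log N\ge n^{5/6}(\log n)^4$, then
\[
\Err_N\ \ll\ \frac{n^{5/2}(\log n)^8}{(\log N)^3}
\qquad\text{and}\qquad
\sigma_N^2\ \gg\ \frac{(\log N)^2}{n(\log n)^2},
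\]
with implied constants depending only on $B$. In particular, if $G_j\ge\exp(j^\theta)$ for some $\theta>5/6$ and all large $j$, then $\Err_N\ll n^{5/2-3\theta}(\log n)^8$ for large $N$, and so $\Err_N\to0$.
\end{theorem}

Neither the exponent $5/6$ nor the exponent $5/2-3\theta$ can be improved.

\begin{theorem}[Sharpness of the Threshold]\label{thm:sharp}\

{\rm(a)} There is a scale with $B=2$ and $G_j\ge\exp(j^{5/6})$ for all large $j$ such that, along a sequence of $N$, the variables $(S_N-\mu_N)/\sigma_N$ converge weakly to the law with mass $1/3$ at $-\sqrt2$ and mass $2/3$ at $1/\sqrt2$.

{\rm(b)} For each $\theta\in(5/6,1]$ there is a scale with $B=2$ and $\log G_j=j^{\theta+o(1)}$ such that $\Err_N=n^{5/2-3\theta+o(1)}$ along a sequence of $N$.

In both cases the $N$ are of the form $G_{j+1}-G_j$.
\end{theorem}

The next theorem answers the question of Miller and Wang.

\begin{theorem}[Lekkerkerker's Theorem and Gaussian Behavior for All Linear Recurrences]\label{thm:rec}
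Suppose the integers $1=G_1<G_2<\cdots$ satisfy, for large indices, a linear recurrence with arbitrary integer coefficients. Then they form a scale, and $G_j\asymp j^d\rho^j$ for some integer $d\ge0$ and some real $\rho\ge1$.

{\rm(a)} If $\rho>1$, there are constants $C_1,C_2>0$ such that, as $N\to\infty$,
\[
\mu_N\sim C_1n,\qquad \sigma_N^2\sim C_2n,\qquad \Err_N\ll(\log n)^8/\sqrt n.
\]

{\rm(b)} If $\rho=1$, then $\max_k\pp(S_N=k)$ is bounded away from $0$. Hence no normalization of $S_N$ has a Gaussian limit.
\end{theorem}

No dominant root is assumed. For example, (a) applies to $G_1=1$ and $G_j=3\cdot5^j+(3+4i)^j+(3-4i)^j$ for $j\ge2$. Here $G_{j+3}=11G_{j+2}-55G_{j+1}+125G_j$ for $j\ge2$, and the ratios $G_{j+1}/G_j$ have no limit.

Below the threshold some further hypothesis is needed, by Theorem \ref{thm:sharp}. A weak form of self-similarity is enough.

\begin{definition}\label{def:tame}
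For $G_j\le x<G_{j+1}$ let $\delta(x)=G_{j+1}/G_j-1$. A scale is \textbf{tame} if there are real numbers $q>1$ and $b\ge a>0$ such that, for all large $x$,
\[
(\log x)^{-b}\ \le\ \delta(x)\ \le\ (\log x)^{-a}\qquad\text{and}\qquad\delta(qx)\ \le\ \delta(x).
\]
\end{definition}

\begin{theorem}[Gaussian Behavior for Tame Scales]\label{thm:tame}
For a tame scale, $\Err_N\ll(\log\log N)^{20}/\sqrt{\log N}$ as $N\to\infty$. The following scales are tame:
\begin{enumerate}
\item the positive integers composed of a fixed finite set of at least two primes;
\item the partition numbers $1,2,3,5,7,11,15,\dots$;
\item the distinct values of $\lfloor\exp(j^\theta)\rfloor$, $j\ge0$, for any $0<\theta<1$.
\end{enumerate}
\end{theorem}

The first example is the greedy multi-base expansion, which is used for fast exponentiation. Its length is known to have order $\log N/\log\log N$ in the worst case \cite{DJM,KSW}. There is a central limit theorem for a uniformly chosen multi-base representation of a fixed integer \cite{KRW}, but we know of no earlier limit law for the greedy one.

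\subsection{Sketch of Proofs}

We begin with the Fibonacci numbers. A uniform integer below $F_{j+1}$ is either uniform below $F_j$, or is $F_j$ plus a uniform integer below $F_{j-1}$. So the decomposition is a random walk on the lengths of intervals: from $F_{j+1}$ we move to $F_j$ for free, or to $F_{j-1}$ at the cost of one summand. Every scale has such a walk. In general its states are not terms and it has no symmetry, so there is no generating function to analyze.

Two estimates take the place of the generating function. Suppose the walk crosses a range containing $K$ terms. First, two copies of the walk can be made to meet with probability $\gg K^{-1/2}$. The reason is that one copy is unlikely to pass the other with a jump of ratio much larger than $K$, so just before or just after the jump they are within a factor of about $\sqrt K$. Second, with probability $\gg K^{-1}$ the walk follows one of two equally likely paths which have the same endpoints and whose costs differ by exactly one.

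Ignore logarithms of $n$. The first estimate lets us cut the walk into almost $1$-dependent pieces, and a piece of size $D$ uses up at least $D^3$ terms. Hence the third cumulant of $S_N$ is at most about $n$. The second estimate shows that $S_N$ contains about $(\log N)^2/n$ fair coin tosses, which bounds the variance from below and gives the local theorem. The resulting error is $n\big/\big((\log N)^2/n\big)^{3/2}$, and this is small when $\log N$ is larger than $n^{5/6}$.

Several of the tools are classical. Lemma \ref{lem:over} adapts R\'enyi's argument with full cylinders \cite{Re}. Our measure of mixing is a variant of Dobrushin's ergodic coefficient, and the competition between mixing and variance parallels his theorem on inhomogeneous Markov chains and the Bernstein--Dobrushin example showing its sharpness \cite{Do}. Extracting coin tosses is the Bernoulli part method \cite{McD}, and Appendix \ref{app:dep} uses Heinrich's factorization \cite{He}.

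We set up the walk and prove the two estimates in Section \ref{sec:chain}. Section \ref{sec:crit} turns estimates of this kind into a limit theorem. The four theorems are proved in Sections \ref{sec:main} to \ref{sec:tame}, and Section \ref{sec:concl} lists some open problems. Appendix \ref{app:not} collects the notation.

\section{A Markov Chain for Greedy Decompositions}\label{sec:chain}

Fix a scale with ratio bound $B$. For an integer $R\ge2$ let $R^-$ be the largest term less than $R$, so that $R^-\ge R/B$. We define a Markov chain on the positive integers which stops at $1$. From a state $R\ge2$ it makes
\begin{itemize}
\item a \emph{free move} to $R^-$, with probability $R^-/R$, or
\item a \emph{paid move} to $R-R^-$, with probability $(R-R^-)/R$.
\end{itemize}
We distinguish the two moves even when they lead to the same state. The \emph{cost} of a path is its number of paid moves, and $\pp_R$ is the law of the chain started at $R$. For real $x\ge1$, let $Z(x)$ be the first state which is at most $x$, and let $Y(x)$ be the cost of the path up to that state.

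\begin{lemma}\label{lem:chain}
{\rm(a)} Under $\pp_R$ the total cost $Y(1)$ has the law of $S_R$.

{\rm(b)} Each path from $R$ to $R'$ has probability $R'/R$. In particular, each term $G\le R$ is reached at cost $0$ with probability $G/R$.

{\rm(c)} If $R\le x$ and $1\le x'\le x$, then $Y(x')\le1+B\log(x/x')$ under $\pp_R$.
\end{lemma}

\begin{proof}
Let $\xi$ be a uniform real number in $[0,R)$. Replace $(R,\xi)$ by $(R^-,\xi)$ if $\xi<R^-$ and by $(R-R^-,\xi-R^-)$ otherwise, and repeat until the first coordinate is $1$. Given the moves so far, the second coordinate is uniform below the first. Thus the first coordinate follows the chain. The paid moves subtract exactly the greedy summands of $\lfloor\xi\rfloor$, which proves (a). The probabilities along a path telescope, which proves (b). A paid move multiplies the state by at most $1-1/B\le e^{-1/B}$, which proves (c).
\end{proof}

We call the second coordinate in this construction the \emph{remainder}. The next lemma says that a long jump past a given level requires many terms.

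\begin{lemma}\label{lem:over}
If $R\ge x\ge1$ and $y>0$, then
\[
\pp_R\big(Z(x)\le y\big)\ \le\ \frac yx\Big(B+\sum_{x<G_j<R}\frac x{G_j}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $y<x/B$, and then that $R>x$. A free move from a state above $x$ lands above $x/B$. So if $Z(x)\le y$, the path to $Z(x)$ ends with a maximal run of paid moves, which begins at $R$ or at a term in $(x,R)$. From each possible beginning $G$ there is only one run of paid moves to the first state at most $x$. If this run ends at a state at most $y$, then by Lemma \ref{lem:chain}(b) it is followed with probability at most $y/G$. Now sum over $G$ and use $y/R\le By/x$.
\end{proof}

We write $\|\pi-\pi'\|$ for the total variation distance of two probability laws, and call $1-\|\pi-\pi'\|$ their \emph{overlap}. The overlap is the largest mass of a measure dominated by both laws. It is concave in each of them.

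\begin{definition}\label{def:ab}
Fix $Q\ge2$. A state $R$ is \textbf{typical} for $x$ if $x/Q<R\le x$. Let $1\le x'\le x/Q$.

We let $\alpha(x,x')$ be the least overlap of the laws of $Z(x')$ under $\pp_R$ and under $\pp_{R'}$, over all $R,R'$ typical for $x$.

We let $\beta(x,x')$ be the least overlap of the laws of $(Z(x'),Y(x'))$ and $(Z(x'),Y(x')+1)$ under $\pp_R$, over all $R$ typical for $x$.
\end{definition}

The following are the two key estimates.

\begin{proposition}\label{prop:key}
Let $x\ge Q^2$ and $K=B+\#\{j:x/Q^2<G_j<x\}$. If $Q\ge2BK$, then
\[
\alpha(x,x/Q^2)\ \ge\ \frac1{3B\sqrt K}\qquad\text{and}\qquad\beta(x,x/Q^2)\ \ge\ \frac1{2BK}.
\]
\end{proposition}

\begin{proof}
Write $Z=Z(x/Q^2)$ and $Y=Y(x/Q^2)$.

Let $R\ge R'$ be typical for $x$, and put $H=\sqrt{2K}$. Run the chain from $R$ to the state $W=Z(HR')$. If $R\le HR'$ then $W=R$. Otherwise Lemma \ref{lem:over} gives $\pp_R(W\le R'/H)\le K/H^2=1/2$. In either case $R'/H<W\le HR'$ with probability at least $1/2$. For such a $W$, let $G$ be the largest term not exceeding $\min(W,R')$. Then
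\[
G\ \ge\ \frac{\max(W,R')}{BH}\ >\ \frac x{Q^2}.
\]
By Lemma \ref{lem:chain}(b), the chains started at $W$ and at $R'$ each visit $G$ with probability at least $1/(BH)$. So the laws of $Z$ under $\pp_W$ and $\pp_{R'}$ have overlap at least $1/(BH)$. Averaging over $W$, the laws under $\pp_R$ and $\pp_{R'}$ have overlap at least $1/(2BH)\ge1/(3B\sqrt K)$.

For the second bound let $R$ be typical for $x$, and let $G_a$ be the largest term not exceeding $R/2$. Since $G_a\ge R/(2B)>x/Q^2$, the terms cut $[G_a,R)$ into at most $K$ intervals. One of them, say $[G_j,R_1)$, has length $g\ge R/(2K)$. Here $R_1$ is a term or equals $R$, and $R_1^-=G_j$. Let $G$ be the largest term not exceeding $g$, so that $G\ge R/(2BK)>x/Q^2$.

There is a path of cost $0$ from $R$ to $G$. There is also a path of cost $1$: move freely to $R_1$, pay to reach $g$, and move freely to $G$. Each has probability $G/R\ge1/(2BK)$. Hence under $\pp_R$ the laws of $(Z,Y)$ and $(Z,Y+1)$ both dominate $G/R$ times the law of $(Z,Y+1)$ under $\pp_G$.
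\end{proof}

\section{A Criterion for Gaussian Behavior}\label{sec:crit}

Consider \emph{levels} $x_0>x_1>\cdots>x_p\ge1$ with $x_i\le x_{i-1}/Q$. We call $(x_i,x_{i-1}]$ the $i$th \emph{block}, and put $Z_i=Z(x_i)$ and $Y_i=Y(x_i)-Y(x_{i-1})$. Let $\alpha_i$ and $\beta_i$ be any numbers with
\[
0\le\alpha_i\le\alpha(x_{i-1},x_i),\qquad 0\le\beta_i\le\beta(x_{i-1},x_i),
\]
and set
\begin{equation}\label{eq:eta}
\eta\ =\ \frac1Q\max_{0\le i\le p}\Big(B+\sum_{x_i<G_j<x_0}\frac{x_i}{G_j}\Big).
\end{equation}
By Lemma \ref{lem:over}, if the chain starts at a state typical for $x_0$, then each $Z_i$ is typical for $x_i$ with probability at least $1-\eta$.

\begin{lemma}\label{lem:blocks}
Let $R$ and $R'$ be typical for $x_0$.

{\rm(a)} The laws of $Z_p$ under $\pp_R$ and $\pp_{R'}$ are at distance at most $\exp(-\sum\alpha_i)+2p\eta$.

{\rm(b)} For $|t|\le\pi$ we have $|\E e^{itS_R}|\le\exp(-\pi^{-2}t^2\sum\beta_i)+p\eta$.

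{\rm(c)} Both $\E S_R$ and $\Var S_R$ are at least $\frac14(1-\eta)\sum\beta_i$.
\end{lemma}

\begin{proof}
For (a), couple the two chains one block at a time, using a maximal coupling in each block. Once they agree at a level they stay together. If both are typical on entering block $i$, they agree on leaving it with probability at least $\alpha_i$. The probability that one of them is ever atypical is at most $2p\eta$.

For (b) and (c), fix a typical value of $Z_{i-1}$, and let $P(z,y)$ be the conditional law of $(Z_i,Y_i)$. The measure $\nu(z,y)=\min\big(P(z,y),P(z,y+1)\big)$ has mass $|\nu|\ge\beta_i$, and
\begin{equation}\label{eq:bern}
P(z,y)\ =\ \tfrac12\nu(z,y)+\tfrac12\nu(z,y-1)+\nu'(z,y),
\end{equation}
where $\nu'$ is nonnegative of mass $1-|\nu|$. Therefore
\[
\sum_z\Big|\sum_yP(z,y)e^{ity}\Big|\ \le\ 1-|\nu|\big(1-\cos(t/2)\big)\ \le\ 1-\beta_it^2/\pi^2.
\]
Split $\E e^{itS_R}$ according to the values of $Z_1,\dots,Z_p$. By the Markov property, the sequences of typical values contribute at most $\prod(1-\beta_it^2/\pi^2)$ in absolute value. The others contribute at most $p\eta$. This proves (b).

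By \eqref{eq:bern} we have $\sum P(z,y)y\ge|\nu|/2$, and $\sum P(z,y)(y-c(z))^2\ge|\nu|/4$ for every function $c$. Thus $\E Y_i$ and $\E\Var(Y_i\mid Z_{i-1},Z_i)$ are both at least $(1-\eta)\beta_i/4$. Given all the $Z_i$, the $Y_i$ and the cost after $Z_p$ are independent. So $\Var S_R\ge\sum\E\Var(Y_i\mid Z_{i-1},Z_i)$, and (c) follows.
\end{proof}

We now group the blocks into \emph{windows}, each long enough for the chain to forget where it entered.

\begin{proposition}\label{prop:crit}
Let $N\ge2$, $M=3B^2n(N)$ and $Q=M^{11}$, and take levels as above with $x_0=N$. Suppose $0=i_0<i_1<\cdots<i_{r-1}\le p$ satisfy
\begin{equation}\label{eq:window}
\sum_{i_{k-1}<i\le i_k}\alpha_i\ \ge\ 10\log M\qquad(1\le k<r).
\end{equation}
Put $y_k=x_{i_k}$ for $k<r$ and $y_r=1$, and define
\[
D_k=1+B\log\frac{y_{k-1}}{y_k},\qquad\Lambda=\sum_{k=1}^rD_k^3,\qquad V=\frac1{\pi^2}\sum_{i=1}^p\beta_i.
\]
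Then $\sigma_N^2\ge V$. If moreover $V\ge\Lambda^{2/3}(\log M)^2$, then $\Err_N\ll\Lambda/\sigma_N^3\le\Lambda/V^{3/2}$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Write $\mu=\mu_N$ and $\sigma=\sigma_N$. We have $\eta\le(B+n)/Q\le M^{-10}$, so $\sigma^2\ge V$ by Lemma \ref{lem:blocks}(c). Since $r-1\le p\le\log N\le n\log B$, the numbers $p$, $r$ and $\sum D_k$ are all at most $M$.

\medskip
\noindent\textbf{Step 1. Approximation by a $1$-dependent sum.}
For each $k\in\{1,\dots,r\}$ we construct a family of random pairs $(Z_k^R,Y_k^R)$, indexed by the states $R\le y_{k-1}$, such that each pair has the law of $(Z(y_k),Y(y_k))$ under $\pp_R$. The families for different $k$ are independent. Within family $k$ we first draw the pair for the typical state $R_k=\lfloor y_{k-1}\rfloor$. Conditionally on it, we draw every other pair so that $Z_k^R$ and $Z_k^{R_k}$ are maximally coupled. By \eqref{eq:window} and Lemma \ref{lem:blocks}(a), if $k<r$ and $R$ is typical for $y_{k-1}$, then
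\[
\pp\big(Z_k^R\ne Z_k^{R_k}\big)\ \le\ \big(1+2(i_k-i_{k-1})\big)M^{-10}.
\]
Put $U_0=U_0'=N$ and
\[
U_k=Z_k^{U_{k-1}},\qquad U_k'=Z_k^{R_k},\qquad X_k=Y_k^{U'_{k-1}},\qquad S=\sum_{k=1}^rY_k^{U_{k-1}},\qquad S'=\sum_{k=1}^rX_k.
\]
By the Markov property $S$ has the law of $S_N$. The variable $X_k$ depends only on families $k-1$ and $k$, so the $X_k$ are $1$-dependent. By Lemma \ref{lem:chain}(c) we have $0\le X_k\le D_k$ and $0\le S,S'\le M$.

The state $U_{k-1}$ is independent of family $k$, and it is typical for $y_{k-1}$ except with probability $M^{-10}$. Hence
\[
\pp(S\ne S')\ \le\ \sum_{k<r}\pp(U_k\ne U_k')\ \le\ (2r+2p)M^{-10}\ \le\ M^{-8}.
\]
It follows that $\E S'=\mu+O(M^{-7})$ and $\Var S'=\sigma^2+O(M^{-6})$. By $1$-dependence $\Var S'\le3\sum D_k^2\le3\Lambda$. Thus
\begin{equation}\label{eq:sig}
M^{-1}\ \le\ \sigma^{-1}\ \ll\ \Lambda/\sigma^3.
\end{equation}

\medskip
\noindent\textbf{Step 2. The characteristic function.}
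Let $\psi(t)=\E e^{it(S-\mu)}$. We claim that
\begin{equation}\label{eq:cf}
\big|\psi(t)-e^{-\sigma^2t^2/2}\big|\ \ll\ \Lambda|t|^3e^{-\sigma^2t^2/2}+M^{-6}\qquad(|t|\le\pi).
\end{equation}
Put $t_0=\Lambda^{-1/3}/20$. If $|t|\le t_0$, then $|t|\max D_k\le1/20$ and $\Lambda|t|^3\le1$, so Lemma \ref{lem:dep} gives
\[
\E e^{it(S'-\E S')}\ =\ e^{-t^2\Var(S')/2}\big(1+O(\Lambda|t|^3)\big).
\]
With Step 1 this gives \eqref{eq:cf}. If $t_0\le|t|\le\pi$, then $\sigma^2t^2\ge Vt^2\ge(\log M)^2/400$. So $e^{-\sigma^2t^2/2}\ll M^{-6}$, and $|\psi(t)|\ll M^{-6}$ by Lemma \ref{lem:blocks}(b). The claim follows.

\medskip
\noindent\textbf{Step 3. Inversion.}
For an integer $k$ we have $\pp(S=k)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi(t)e^{-it(k-\mu)}\,dt$. Since $\sigma\ge\log M$, the integral of $e^{-\sigma^2t^2/2}$ over $|t|>\pi$ is $O(M^{-6})$. Hence \eqref{eq:cf} gives
\[
\sigma\,\pp(S=k)-\Phi'\big((k-\mu)/\sigma\big)\ \ll\ \Lambda/\sigma^3+\sigma M^{-6}.
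\]
By Esseen's smoothing inequality, the first supremum in $\Err_N$ is
\[
\ll\ \int_{-\pi}^{\pi}\frac{|\psi(t)-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac1\sigma
\ \ll\ M^{-4}+\frac\Lambda{\sigma^3}+M^{-6}\log M+\frac1\sigma.
\]
Here we bounded the numerator by $\sigma^2t^2$ for $|t|\le M^{-3}$ and by \eqref{eq:cf} elsewhere. By \eqref{eq:sig}, all of these terms are $O(\Lambda/\sigma^3)$.
\end{proof}

In both applications we choose the windows \emph{greedily}. That is, $i_k$ is the least index for which \eqref{eq:window} holds, and we stop when there is none. The last window consists of the unused blocks together with $[1,x_p]$. As $\alpha_i\le1$, every window then satisfies
\begin{equation}\label{eq:greedy}
\sum_{\text{blocks $i$ in the window}}\alpha_i\ \le\ 10\log M+1.
\end{equation}

\section{Proof of Theorem \ref{thm:main} (Universal Gaussian Behavior)}\label{sec:main}

Implied constants in this section depend only on $B$. Since $N\le B^n$, bounded values of $n$ give only finitely many laws $S_N$. So we may assume that $n$ is large.

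Take $M$ and $Q$ as in Proposition \ref{prop:crit}, so that $\log M\asymp\log Q\asymp\log n$. Use the levels
\[
x_i=NQ^{-2i}\quad(0\le i\le p),\qquad p=\Big\lfloor\frac{\log N}{2\log Q}\Big\rfloor\ \asymp\ \frac{\log N}{\log n}.
\]
Let $K_i=B+\#\{j:x_i<G_j<x_{i-1}\}$. Then $2BK_i\le Q$ and
\begin{equation}\label{eq:sumK}
\sum_{i=1}^pK_i\ \le\ Bp+n\ \ll\ n.
\end{equation}
By Proposition \ref{prop:key} we may take $\alpha_i=1/(3B\sqrt{K_i})$ and $\beta_i=1/(2BK_i)$. The Cauchy--Schwarz inequality and \eqref{eq:sumK} give
\begin{equation}\label{eq:V}
V\ \gg\ \sum_{i=1}^p\frac1{K_i}\ \ge\ \frac{p^2}{\sum K_i}\ \gg\ \frac{(\log N)^2}{n(\log n)^2}.
\end{equation}
Since $\sigma_N^2\ge V$, this proves the bound for the variance.

Choose the windows greedily, and let $I_k$ be the set of blocks in window $k$. By H\"older's inequality and \eqref{eq:greedy},
\[
|I_k|^3\ =\ \Big(\sum_{i\in I_k}K_i^{-1/3}K_i^{1/3}\Big)^3\ \le\ \Big(\sum_{i\in I_k}K_i^{-1/2}\Big)^2\sum_{i\in I_k}K_i\ \ll\ (\log n)^2\sum_{i\in I_k}K_i.
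\]
We have $D_k\ll|I_k|\log n$ for $k<r$, and $D_r\ll(|I_r|+1)\log n$ because $x_p<Q^2$. Summing over $k$ and using \eqref{eq:sumK}, we get
\begin{equation}\label{eq:Lambda}
\Lambda\ \ll\ n(\log n)^5.
\end{equation}
By \eqref{eq:V}, \eqref{eq:Lambda} and the hypothesis on $N$,
\[
\frac V{\Lambda^{2/3}}\ \gg\ \frac{(\log N)^2}{n^{5/3}(\log n)^{16/3}}\ \ge\ (\log n)^{8/3}.
\]
So $V\ge\Lambda^{2/3}(\log M)^2$ for large $n$, and Proposition \ref{prop:crit} yields
\[
\Err_N\ \ll\ \frac\Lambda{V^{3/2}}\ \ll\ \frac{n^{5/2}(\log n)^8}{(\log N)^3}.
\]
The last assertion of the theorem follows because $N>G_n$. \qed

\section{Proof of Theorem \ref{thm:sharp} (Sharpness of the Threshold)}\label{sec:sharp}

We build a scale on which both estimates of Proposition \ref{prop:key} are essentially attained, in different places. Most of it is a mixed radix system with little variance, of the kind studied in \cite{Gu}. At rare places we insert a stretch in which the chain follows one of two lanes, seldom changes lanes, and pays at different rates in the two.

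\subsection{The construction}
Fix $\theta\in[5/6,1]$ and put $\gamma=1/\theta-1\in[0,1/5]$. We start from the term $W_0=1$. At stage $t\ge1$ we choose integer \emph{multipliers} $1=g_1<\cdots<g_e$, append the terms $g_2W_{t-1},\dots,g_eW_{t-1}$, and set $W_t=g_eW_{t-1}$. Let $X_t$ be the number of greedy summands, with respect to the multipliers, of a uniform integer in $[0,g_e)$.

Write an integer in $[0,W_t)$ as $aW_{t-1}+m$ with $0\le m<W_{t-1}$. The greedy algorithm first decomposes $a$ by the multipliers and then decomposes $m$. Hence $S_{W_t}$ is distributed as the sum $X_1+\cdots+X_t$ of independent variables.

Call $t$ \emph{special} if $t=2^{2^k}$ for an integer $k\ge1$, and \emph{ordinary} otherwise. At an ordinary stage the multipliers are $1,2,\dots,1+\lfloor t^\gamma\rfloor$. Then $X_t\in\{0,1\}$ and $\Var X_t\asymp t^{-\gamma}$.

At a special stage put
\[
\omega=(\log t)^{1/5},\qquad D=\lceil\omega\,t^{(1+\gamma)/3}\rceil,\qquad H=2\lceil\omega D\rceil.
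\]
The multipliers are the endpoints of the pieces in the following partition of $[1,3H^{2D+1})$.
\begin{itemize}
\item The zone $[1,H)$ is cut into pieces of length $1$.
\item For even $i$ with $2\le i\le2D$, the zone $[H^{i-1},H^i)$ is cut into pieces of length $2H^{i-2}$.
\item For odd $i$ with $3\le i\le2D+1$, the zone $[H^{i-1},H^i)$ is cut into the single piece $[H^{i-1},2H^{i-1})$ followed by pieces of length $H^{i-2}$.
\item The zone $[H^{2D+1},3H^{2D+1})$ is cut into pieces of length $H^{2D}$.
\end{itemize}
This is possible because $H$ is even. There are $O(DH^2)=O(t^{1+\gamma}\log t)$ pieces. No piece is longer than the left endpoint of its zone. So the whole scale has ratio bound $2$, and each zone supplies at most one summand. In particular $X_t\le2D+2$.

A term $G_j$ appended at a large stage $t$, of either kind, satisfies
\begin{equation}\label{eq:growth}
t^{1/\theta}\ \ll\ j\ \ll\ t^{1/\theta}\log t,\qquad t\ \ll\ \log G_j\ \ll\ t\log t.
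\end{equation}
Thus $\log G_j=j^{\theta+o(1)}$. If $\theta=5/6$, the ordinary stages give $\log G_j\gg t\log t$, while $j^{5/6}\ll t(\log t)^{5/6}$. So in this case $G_j\ge\exp(j^{5/6})$ for large $j$.

\begin{lemma}\label{lem:lanes}
As $t\to\infty$ through special values, $X_t/D$ converges weakly, and with all moments, to a variable $\chi$ with $\pp(\chi=1)=1/3$ and $\pp(\chi=3/2)=2/3$.
\end{lemma}

\begin{proof}
Consider a uniform integer in $[0,H^i)$. If $i\ge3$ is odd, then with probability $1-2/H$ it lies in $[2H^{i-1},H^i)$. In that event one summand leaves a uniform integer in $[0,H^{i-2})$. So a uniform integer in $[0,H^{2D+1})$ has $D$ or $D+1$ summands, outside an event of probability at most $2D/H$.

If $i\ge2$ is even, then with probability $1-1/H$ one summand leaves a uniform integer in $[0,2H^{i-2})$. As $[H^{i-2},2H^{i-2})$ is a single piece, a fair coin then decides whether one more summand is used. Either way we are left with a uniform integer in $[0,H^{i-2})$. So for a uniform integer in $[0,H^{2D})$, the law of the number of summands is within $D/H$ of that of $D+\mathrm{Binomial}(D,1/2)$.

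A uniform integer in $[0,3H^{2D+1})$ is in the first situation with probability $1/3$. Otherwise one summand puts it in the second. Since $D\to\infty$ and $D/H\to0$, we get weak convergence. The moments converge because $X_t/D$ is bounded.
\end{proof}

\subsection{The limit along the special stages}
Let $N=W_t$, with $t\to\infty$ through special values, and write $S^*=(S_N-\mu_N)/\sigma_N$. The term after $N$ is $2N$, so $N$ is a difference of consecutive terms. The earlier special stages have index at most $\sqrt t$, so their total contribution to $S_N$ is always $o(D)$. The ordinary stages have total variance of order $t^{1-\gamma}$. We note that $\E\chi=4/3$, $\Var\chi=1/18$ and $\E(\chi-\E\chi)^3=-1/108$.

\begin{proof}[Proof of {\rm(a)}]
Here $\gamma=1/5$, so $t^{1-\gamma}=t^{4/5}=o(D^2)$. Thus $X_1+\cdots+X_{t-1}$ has variance $o(D^2)$. By Lemma \ref{lem:lanes}, $S^*$ converges weakly to $\sqrt{18}\,(\chi-4/3)$, which has the stated law.
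\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The upper bound is Theorem \ref{thm:main}. Since $0\le\gamma<1/5$, we have
\[
\sigma_N^2\asymp t^{1-\gamma},\qquad D=o(\sigma_N),\qquad\sigma_N^2=o(D^3).
\]
The third central moments of $X_1,\dots,X_t$ therefore add up to $(-1/108+o(1))D^3$, and the fourth central moments add up to $O(D^4)$. Each $X_u$ is $o(\sigma_N)$. By Taylor expansion, for complex $z$ with $|z|=1$,
\[
\log\E e^{zS^*}\ =\ \frac{z^2}2-\Big(\frac{z^3}{648}+o(1)\Big)\frac{D^3}{\sigma_N^3}.
\]
Taking $z=\pm1$ shows that $\pp(|S^*|>x)\ll e^{-x}$. Taking $z=i$, integrating by parts, and splitting the integral at $|x|=\log n$, we find
\[
\frac{D^3}{\sigma_N^3}\ \ll\ \big|\E e^{iS^*}-e^{-1/2}\big|\ \le\ \int_{\mathbb R}|\pp(S^*\le x)-\Phi(x)|\,dx\ \ll\ \Err_N\log n+\frac1n.
\]
By \eqref{eq:growth} the left side is $t^{(5\gamma-1)/2+o(1)}=n^{5/2-3\theta+o(1)}$. As $5/2-3\theta\ge-1/2$, the term $1/n$ is negligible, and the lower bound follows.
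\end{proof}

\section{Proof of Theorem \ref{thm:rec} (Linear Recurrences)}\label{sec:rec}

From now on implied constants may depend on the scale. If the recurrence has coefficients $c_i$, then $G_{j+1}\le G_j\sum|c_i|$ for large $j$, so we do have a scale.

\begin{lemma}\label{lem:shape}
There are an integer $d\ge0$, a real $\rho\ge1$, a point $\zeta$ of a torus, and a strictly positive continuous function $f$ on the compact group $\Gamma=\overline{\{\zeta^j:j\in\mathbb Z\}}$ such that
\[
G_j\ =\ j^d\rho^j\big(f(\zeta^j)+O(1/j)\big).
\]
If $\rho=1$, then $d\ge1$ and $f$ is constant.
\end{lemma}

\begin{proof}
For large $j$ write $G_j=\sum P_k(j)\lambda_k^j$, with distinct nonzero $\lambda_k$ and nonzero polynomials $P_k$. Let $\rho=\max|\lambda_k|$, and let $d$ be the largest degree of a $P_k$ with $|\lambda_k|=\rho$. Let $\zeta$ be the vector of those $\lambda_k/\rho$ with $|\lambda_k|=\rho$ and $\deg P_k=d$. This gives the formula with $f$ a linear form, which is not identically zero on $\Gamma$ by the Vandermonde determinant.

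Every tail of $(\zeta^j)_{j\ge0}$ and of $(\zeta^{-j})_{j\ge0}$ is dense in $\Gamma$. Since $0<G_j<G_{j+1}$, it follows that $f$ is real and $0\le f(g)\le\rho f(\zeta g)$ on $\Gamma$. If $f(g)=0$, then $f(\zeta^{-j}g)=0$ for all $j\ge0$, and $f$ vanishes identically. Hence $f>0$. As $G_j\to\infty$, we have $\rho\ge1$, and $d\ge1$ if $\rho=1$. In that case $f(\zeta g)-f(g)$ is nonnegative and has Haar integral $0$. So $f$ is invariant under $\zeta$, and therefore constant.
\end{proof}

\subsection{Exponential growth}
Let $\rho>1$. Then $\log N\asymp n$, and Theorem \ref{thm:main} gives the bound for $\Err_N$. It remains to treat the mean and the variance.

By Lemma \ref{lem:shape}, $G_{j+h}/G_j\gg\rho^h$ uniformly in $j$ and $h\ge0$. So
\[
\kappa\ :=\ \sup_{x\ge1}\Big(B+\sum_{G_j>x}x/G_j\Big)\ <\ \infty,
\]
and any interval $(x/Q^2,x)$ contains $O(\log Q)$ terms. In \eqref{eq:eta} we always have $\eta\le\kappa/Q$. Take $Q$ to be a large constant and $x_i=NQ^{-2i}$. There are $\gg n$ blocks, and Proposition \ref{prop:key} allows $\beta_i\gg1$. By Lemma \ref{lem:blocks}(c), $\mu_N\gg n$ and $\sigma_N^2\gg n$. So it suffices to show that $\mu_N/n$ and $\sigma_N^2/n$ converge.

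\begin{lemma}\label{lem:forget}
There is a $c>0$ such that, for all $k\ge1$, $h\ge0$ and $R\ge G_{k+h}$, the laws of $Z(G_k)$ under $\pp_R$ and $\pp_{G_{k+h}}$ are at distance $O(\exp(-ch^{1/4}))$.
\end{lemma}

\begin{proof}
We may assume $h$ is large. Take $Q=e^{\sqrt h}$ and $x_i=G_{k+h}Q^{-2i}$, and let $p$ be maximal with $x_p\ge G_k$. Then $p\asymp\sqrt h$, and Proposition \ref{prop:key} allows $\alpha_i\gg h^{-1/4}$. By Lemma \ref{lem:over}, under $\pp_R$ the state $Z(x_0)$ is typical for $x_0$ except with probability $\kappa/Q$. Lemma \ref{lem:blocks}(a) now gives the bound for $Z(x_p)$, and the bound for $Z(G_k)$ follows by the Markov property.
\end{proof}

Let $a_j\in[0,B]$ be the number of times that $G_j$ is used, so $S_N=a_1+\cdots+a_n$. The digits $a_j$ with $j\ge k$ are determined by the path up to $Z(G_k)$, and those with $j<k$ by the path after it.

Let $j<k\le n$ and $h=\lfloor(k-j-1)/2\rfloor$. By Lemma \ref{lem:over}, $Z(G_k)\ge G_{j+1+h}$ except with probability $O(\rho^{-h})$. When this holds, Lemma \ref{lem:forget} shows that the conditional law of $a_j$, given the path up to $Z(G_k)$, is within $O(\exp(-ch^{1/4}))$ of a fixed law. Hence, uniformly in $N$,
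\begin{equation}\label{eq:cov}
\Cov(a_j,a_k)\ \ll\ \exp\big(-c'(k-j)^{1/4}\big)
\end{equation}
for some $c'>0$.

Now fix $l\ge0$ and $h\ge0$, and put $e=l+1+h$. Let $j\le n-e$. By Lemma \ref{lem:forget}, replacing $\pp_N$ by $\pp_{G_{j+e}}$ changes $\E a_j$ and $\Cov(a_j,a_{j+l})$ by $O(\exp(-ch^{1/4}))$. Under $\pp_{G_{j+e}}$, the digits $a_{j+e-1},\dots,a_j$ are the quotients obtained when $uG_{j+e}$, with $u$ uniform in $[0,1)$, is divided with remainder by $G_{j+e-1},\dots,G_j$ in turn. This procedure depends only on the ratios $G_{j+i}/G_j$ with $1\le i\le e$, and makes sense for any positive real values of them. At given values, the quotients are locally constant in the ratios for all but finitely many $u$. So their joint law is a continuous function of the ratios.

By Lemma \ref{lem:shape}, as $j\to\infty$,
\[
G_{j+i}/G_j\ =\ \rho^if(\zeta^i\zeta^j)/f(\zeta^j)+o(1).
\]
Thus under $\pp_{G_{j+e}}$ the quantities $\E a_j$ and $\Cov(a_j,a_{j+l})$ are continuous functions of $\zeta^j$, up to $o(1)$. The points $\zeta^j$ are equidistributed in $\Gamma$, so the averages of these quantities over $j$ converge. Since $h$ was arbitrary, the averages
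\[
\frac1n\sum_{j\le n}\E a_j\qquad\text{and}\qquad\frac1n\sum_{j\le n-l}\Cov(a_j,a_{j+l}),
\]
computed under $\pp_N$, converge as $N\to\infty$. The first is $\mu_N/n$. By \eqref{eq:cov} and dominated convergence we may sum the second over $l$, so $\sigma_N^2/n$ converges too. This proves (a).

\subsection{Polynomial growth}
Let $\rho=1$, so that $G_j=cj^d+O(j^{d-1})$ with $c>0$. If $d=1$, the gaps between terms are bounded. Then $s$ is bounded and (b) is clear. Let $d\ge2$, and put $\lambda=\log(d/(d-1))$.

The terms cut $[0,R)$ into $O(R^{1/d})$ pieces, each of length $O(R^{1-1/d})$. From the state $R$, the state $R'$ just after the next paid move is the length of the piece containing the remainder, unless that piece is $[0,1)$. So for large $R$, with probability $1-O(1/\log R)$ there is a next paid move and $R'\ge R^{1-1/d}/\log R$. Call such a step \emph{regular}. It satisfies
\[
\log\log R'\ =\ \log\log R-\lambda+O\big((\log R)^{-1/2}\big).
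\]
Start from $N$ and take these steps until the state is below a large constant $R_0$. Along regular steps $\log R$ decreases geometrically. Hence an irregular step occurs with probability $O(1/\log R_0)\le1/2$, and if none occurs the error terms add up to $O(1)$. The remaining cost is at most $R_0$. So $S_N=\lambda^{-1}\log\log N+O(1)$ with probability at least $1/2$. As $S_N$ is an integer, (b) follows. \qed

\section{Proof of Theorem \ref{thm:tame} (Tame Scales)}\label{sec:tame}

\subsection{The examples}
For the integers composed of a fixed finite set of at least two primes, Tijdeman \cite{Ti1,Ti2} proved that there are $a,b>0$ with
\[
G_j(\log G_j)^{-b}\ \le\ G_{j+1}-G_j\ \le\ G_j(\log G_j)^{-a}
\]
for large $j$. If $q$ is one of the primes and $G_j\le x<G_{j+1}$, then $qx$ lies between the terms $qG_j$ and $qG_{j+1}$. So $\delta(qx)\le\delta(x)$, and the scale is tame.

Next suppose that $\log G_j$ is eventually concave and $\log G_j\sim cj^\theta$, with $c>0$ and $0<\theta<1$. Then $\delta$ is eventually non-increasing, and monotonicity of the differences gives $\log(G_{j+1}/G_j)\sim c\theta j^{\theta-1}$. So $\delta(x)\asymp(\log x)^{1-1/\theta}$, and the scale is tame. This covers the partition numbers, which are log-concave for $j>25$ \cite{DP} and satisfy $\log G_j\sim\pi\sqrt{2j/3}$ by the theorem of Hardy and Ramanujan. It also covers $\lfloor\exp(j^\theta)\rfloor$, since rounding changes the logarithm by far less than the second difference of $j^\theta$.

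\subsection{Good blocks}
Fix a tame scale and a large $N$. Put $L=\log N$, $\ell=\log L$ and $\tau=\log q$. Tameness gives $L\ll n\ll L^{b+1}$, so the parameters of Proposition \ref{prop:crit} satisfy $\log M\asymp\log Q\asymp\ell$. We use the levels
\[
x_i=N\exp(-i\ell^5)\quad(0\le i\le p),
\]
with $p$ maximal such that $\log x_p\ge L^{1/3}$. Thus $p\sim L/\ell^5$.

Let $h(u)=-\log\delta(e^u)$. For $\frac12L^{1/3}\le u\le L$ we have
\[
0\le h(u)\le b\ell,\qquad h(u-\tau)\le h(u),\qquad\delta(e^u)\ll L^{-a/3}.
\]
So $A(v)=\int_{v-\tau}^vh(u)\,du$ is non-decreasing on $[L^{1/3},L]$, with values in $[0,\tau b\ell]$. Call block $i$ \emph{good} if $A(\log x_{i-1})-A(\log x_i)\le\ell^{-4}$. All but $O(\ell^5)$ blocks are good.

In a good block the chain is close to a random walk in a periodic medium, and this rules out the lanes of Section \ref{sec:sharp}.

\begin{proposition}\label{prop:tame}
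Let block $i$ be good, and let $R,R'\in(x_{i-1}/Q^2,x_{i-1}]$. If $N$ is large, the laws of $(Z(x_i),Y(x_i))$ under $\pp_R$ and $\pp_{R'}$ have overlap at least $1/(20B)$.
\end{proposition}

\begin{proof}
Put $v_+=\log x_{i-1}$, $v_-=\log x_i$ and $t=\lceil\ell^3\rceil$. Let $h^*$ be the $\tau$-periodic function which equals $h$ on $(v_+-\tau,v_+]$. Then $h\le h^*$ on $[v_--\tau,v_+]$, and
\begin{equation}\label{eq:L1}
\int_{v-\tau}^v(h^*-h)\,du\ =\ A(v_+)-A(v)\ \le\ \ell^{-4}\qquad(v_-\le v\le v_+).
\end{equation}

Let $\nu_v$ be the law of the logarithm of a uniform point of $[0,e^v)$. This is the law of $v$ minus a standard exponential variable, and $\|\nu_v-\nu_{v'}\|\le|v-v'|$. Define $T(u)=\log(e^u-G_j)$ for $G_j<e^u<G_{j+1}$, and $T(u)=u$ for $u<0$. So $T$ is one step of the greedy algorithm in logarithmic coordinates, defined outside a null set. We compare it with the Markov kernel $P(u,\cdot)=\nu_{u-h^*(u)}$.

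\medskip
\noindent\textbf{Step 1. The algorithm is close to the periodic model.}
Let $v\in[v_-+\ell,v_+]$, and let $u$ have law $\nu_v$. Given that $e^u$ lies in a gap $[G_j,G_{j+1})$ contained in $[0,e^v)$, the variable $T(u)$ has law $\nu_{\log(G_{j+1}-G_j)}$. Throughout this gap,
\[
\log(G_{j+1}-G_j)\ =\ u-h(u)+O(\delta(e^u)).
\]
The incomplete gap at $e^v$ has probability at most $\delta(e^v)$, and $u<v-\ell$ has probability $e^{-\ell}$. By \eqref{eq:L1},
\begin{equation}\label{eq:onestep}
\|T_*\nu_v-\nu_vP\|\ \ll\ L^{-a/3}+e^{-\ell}+\int_{v-\ell}^v(h^*-h)e^{u-v}\,du\ \ll\ \ell^{-4}.
\end{equation}

Now let $v\in[v_+-2\log Q,v_+]$ and $0\le k\le t$. The law $\nu_vP^k$ is a mixture of laws $\nu_w$, where $v-w$ is the sum of $k$ independent standard exponentials and $k$ numbers in $[0,b\ell]$. A sum of at most $t+1$ such exponentials exceeds $\ell^4$ with probability at most $2^{t+1}e^{-\ell^4/2}$. Outside this event $w=v_+-O(\ell^4)$, and \eqref{eq:onestep} applies to $\nu_w$. Thus $\|T_*(\nu_vP^k)-\nu_vP^{k+1}\|\ll\ell^{-4}$. Since $T_*$ does not increase distances, summing over $k<t$ gives
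\begin{equation}\label{eq:model}
\|T^t_*\nu_v-\nu_vP^t\|\ \ll\ 1/\ell.
\end{equation}
The same estimate for the exponentials shows that $\nu_vP^t$ gives mass $1-o(1)$ to $(v_-+\log B,\infty)$.

\medskip
\noindent\textbf{Step 2. The model forgets its starting point.}
We claim that
\begin{equation}\label{eq:modelmix}
\|\nu_vP^t-\nu_{v'}P^t\|\ \ll\ \ell^{-1/2}\qquad\text{if }|v-v'|\le2\log Q.
\end{equation}
A standard exponential can be written as $\tau J+\Theta$, where $J$ is geometric, $\Theta$ has a density bounded below on $[0,\tau)$, and the two are independent. By periodicity of $h^*$, the measure $\nu_vP^t$ is the law of $w_t-\tau(J_0+\cdots+J_t)$, where
\[
w_0=v-\Theta_0,\qquad w_{k+1}=w_k-h^*(w_k)-\Theta_{k+1},
\]
and the $J_k$ are independent of the $w_k$.

Couple the walks $w$ and $w'$ started from $v$ and $v'$ as follows. The lower bound on the density of $\Theta$ lets us make them congruent modulo $\tau$ at each step with probability at least some $c>0$. Once they are congruent we give them the same $\Theta_k$, and their difference no longer changes. Before that it changes by $O(\ell)$ per step. So, outside an event of probability at most $(1-c)^t$, we have $w_t-w_t'=\tau m$ for a random integer $m$ with $\E|m|\ll\ell$. The negative binomial law of $J_0+\cdots+J_t$ is unimodal, and its largest atom is $O(t^{-1/2})$. It is therefore at distance $O(|m|t^{-1/2})$ from its translate by $m$. This proves \eqref{eq:modelmix}.

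\medskip
\noindent\textbf{Step 3. Return to the chain.}
Run the chain from $R$ with a real remainder, as in the proof of Lemma \ref{lem:chain}. Let $W$ and $\xi$ be the state and the remainder just after the $t$th paid move, or at the end if there are fewer paid moves. Then $\log\xi$ has law $T^t_*\nu_{\log R}$. Given $W$, the remainder $\xi$ is uniform in $[0,W)$, so $\pp(W>10\xi)=1/10$. Define $W'$ and $\xi'$ in the same way from $R'$.

By Steps 1 and 2 we can couple $(W,\xi)$ and $(W',\xi')$ so that $\xi=\xi'>Bx_i$ with probability $1-o(1)$. This gives a coupling of $W$ and $W'$ in which, with probability at least $1/2$, both exceed $Bx_i$ and they are within a factor $10$ of each other. Such states have been reached at cost exactly $t$. For such a pair let $G$ be the largest term not exceeding $\min(W,W')$. Then $G>x_i$, and new chains started at $W$ and $W'$ each reach $G$ at cost $0$ with probability at least $1/(10B)$. So the laws of $(Z(x_i),t+Y(x_i))$ under $\pp_W$ and $\pp_{W'}$ have overlap at least $1/(10B)$. Averaging over the pair $(W,W')$ and using the Markov property completes the proof.
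\end{proof}

\subsection{Completion of the proof}
Let block $i$ be good. By Proposition \ref{prop:tame} we may take $\alpha_i=1/(20B)$. We claim that we may also take $\beta_i=1/(40B)$.

Let $R$ be typical for $x_{i-1}$. The terms cut $[0,R)$ into at most $n+1$ pieces, and those of length at most $R/Q$, which include $[0,1)$, have total probability at most $(n+1)/Q\le1/2$. So with probability at least $1/2$ the first paid move leads to a state $R'>R/Q>x_{i-1}/Q^2$. Given such an $R'$, the pair $(Z(x_i),Y(x_i))$ has the law of $(Z(x_i),Y(x_i)+1)$ under $\pp_{R'}$. By Proposition \ref{prop:tame}, this has overlap at least $1/(20B)$ with the law of $(Z(x_i),Y(x_i)+1)$ under $\pp_R$. Averaging over $R'$ proves the claim.

For the other blocks put $\alpha_i=\beta_i=0$. Then $V\gg L/\ell^5$. Choose the windows greedily. There are $O(L/\ell^6)$ of them, and by \eqref{eq:greedy} each contains $O(\ell)$ good blocks. If window $k$ contains $e_k$ other blocks, then $D_k\ll\ell^6+e_k\ell^5$, with an extra $O(L^{1/3})$ for the last window. Since $\sum e_k\ll\ell^5$, we get
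\[
\Lambda\ \ll\ L\ell^{12}+\ell^{30}+L\ \ll\ L\ell^{12}.
\]
Hence $V\ge\Lambda^{2/3}(\log M)^2$ for large $N$, and Proposition \ref{prop:crit} gives $\Err_N\ll\Lambda/V^{3/2}\ll\ell^{20}/\sqrt L$. \qed

\section{Conclusion and Future Research}\label{sec:concl}

For greedy decompositions with bounded digits, Gaussian behavior follows from growth alone, and the critical exponent is $5/6$. Several questions remain.

\begin{enumerate}
\item Theorems \ref{thm:main} and \ref{thm:sharp} place the critical size of $\log G_n$ between $n^{5/6}$ and $n^{5/6}(\log n)^4$. What is the right power of the logarithm?

\item Is $\Err_N\ll n^{-1/2}$ for every scale of exponential growth? Our bound loses a factor $(\log n)^8$. The construction of Section \ref{sec:sharp} with $\theta=1$ does not decide this, as it is only shown to satisfy $\log G_n=n^{1+o(1)}$.

\item Is there a similar threshold for signed decompositions, such as the far-difference representation studied in \cite{MW}, and for the joint law of the numbers of positive and negative summands?

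\item What replaces Theorem \ref{thm:main} when the ratios $G_{n+1}/G_n$ are unbounded? A single digit can then dominate, so a condition of Lindeberg type is needed.
\end{enumerate}

\appendix

\section{Sums of $1$-Dependent Variables}\label{app:dep}

Variables $X_1,\dots,X_r$ are \emph{$1$-dependent} if $(X_1,\dots,X_{k-1})$ is independent of $(X_{k+1},\dots,X_r)$ for each $k$. Estimates like the following are well known \cite{He}. We include a proof because we need the error in terms of $\sum D_k^3$ when the $D_k$ have very different sizes.

\begin{lemma}\label{lem:dep}
Let $X_1,\dots,X_r$ be real and $1$-dependent, with $|X_k|\le D_k$, and let $X=\sum X_k$. For complex $z$ with $|z|\max D_k\le1/20$,
\[
\E e^{zX}\ =\ \exp\Big(z\,\E X+\frac{z^2}2\Var X+O\Big(|z|^3\sum D_k^3\Big)\Big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $|z|\max D_k\le1/10$, and put $\xi_k=e^{zX_k}-1$, so that $|\xi_k|\le1/8$. Let $E_k=\E\prod_{i\le k}(1+\xi_i)$, with $E_0=E_{-1}=1$. Expand the product, and sort the monomials by the length $l\ge0$ of their maximal run of consecutive indices ending at $k$. By $1$-dependence,
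\[
E_k\ =\ E_{k-1}+\sum_{l=1}^k\E[\xi_k\xi_{k-1}\cdots\xi_{k-l+1}]\,E_{k-l-1}.
\]
We show by induction that $\phi_k=E_k/E_{k-1}$ is defined and satisfies $|\phi_k-1|\le1/3$. We have $\phi_0=1$, and dividing the last display by $E_{k-1}$ gives
\[
|\phi_k-1|\ \le\ \sum_{l=1}^k\frac{8^{-l}}{|\phi_{k-1}\cdots\phi_{k-l}|}\ \le\ \sum_{l\ge1}\Big(\frac3{16}\Big)^l\ <\ \frac13.
\]
So $\log\phi_k$ is analytic and bounded by $1$ on this disc, and $\log\E e^{zX}=\sum_k\log\phi_k$.

The coefficient of $z^m$ in $\log\phi_k$ is $1/m!$ times the sum of the joint cumulants of $X_{i_1},\dots,X_{i_m}$ over all tuples with largest index $k$. Such a cumulant vanishes unless its set of indices is an interval, since otherwise the variables split into two independent groups. So the coefficient is unchanged if every $X_i$ with $i\notin(k-m,k]$ is replaced by $0$. Cauchy's estimate for the modified sequence then bounds it by $(10\max_{k-m<i\le k}D_i)^m$.

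Summing over $k$, the coefficient of $z^m$ in $\log\E e^{zX}$ is at most $m\sum_i(10D_i)^m$ in absolute value. The lemma follows on summing over $m\ge3$.
\end{proof}

\section{Notations and Definitions}\label{app:not}

\noindent
\begin{tabular}{@{}p{0.2\textwidth}p{0.76\textwidth}@{}}
$G_j$, $B$, $n$ & the terms, the ratio bound, and the number of terms below $N$ (Definition \ref{def:scale}).\\
$S_N$, $\mu_N$, $\sigma_N^2$ & the number of summands on $[0,N)$, its mean and its variance (Definition \ref{def:scale}).\\
$\Err_N$ & the error in the central and local limit theorems (Definition \ref{def:scale}).\\
$\delta(x)$ & the relative gap at $x$ (Definition \ref{def:tame}).\\
$R^-$, $\pp_R$ & the largest term below $R$, and the law of the chain from $R$ (Section \ref{sec:chain}).\\
$Z(x)$, $Y(x)$ & the first state at most $x$, and the cost of reaching it (Section \ref{sec:chain}).\\
$Q$, $\alpha$, $\beta$ & the parameter for typical states, and the two overlaps (Definition \ref{def:ab}).\\
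$x_i$, $\eta$ & the levels, and the bound \eqref{eq:eta} for the probability of an atypical state.\\
$M$, $D_k$, $\Lambda$, $V$ & the parameters of Proposition \ref{prop:crit}.
\end{tabular}

\end{document}
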